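# The minimal rank of extreme PPT states: a proof of the Leinaas–Myrheim–Sollid conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an extreme point of the set of bipartite PPT states with local ranks $m$ and $n$ has rank at least $m+n-2$. At equality, its partial transpose has the same rank, and the state is the only PPT state supported on its range. This settles the remaining parts of a conjecture of Leinaas, Myrheim and Sollid, and a conjecture of Chen and Đoković, in all dimensions and without genericity assumptions. The results follow from a decomposition theorem for arbitrary PPT states.

## 1. Introduction

A *state* is a nonzero positive semidefinite operator $\rho$ on $A\otimes B$, where $A,B$ are finite-dimensional complex Hilbert spaces. It is *PPT* if its partial transpose $\rho^\Gamma$ is positive semidefinite. It is an *$m\times n$ state* if its reduced operators have ranks $m$ and $n$. A PPT state is *extreme* if it spans an extreme ray of the PPT cone. Every extreme state other than a pure product state is bound entangled.

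Skowronek [1] and Chen and Đoković [2] classified the entangled $3\times3$ PPT states of rank four. These states are extreme, their partial transposes have rank four, and they are determined by their ranges. Leinaas, Myrheim and Sollid [3] conjectured, on numerical evidence, how the lowest-rank extreme states behave in higher dimensions. As itemized in [4], their conjecture says that for $m,n>2$:

1. There is an extreme $m\times n$ state of rank $m+n-2$.
2. There is no extreme $m\times n$ state of smaller rank.
3. If an extreme $m\times n$ state has rank $m+n-2$, so does its partial transpose.

Chen and Đoković [4] conjectured in addition:

4. Every extreme $m\times n$ state of rank $m+n-2$ is *strongly extreme*: up to scale, it is the only PPT state with its range.

**Previous results.** Horodecki, Lewenstein, Vidal and Cirac [5] showed that an entangled $m\times n$ PPT state has rank at least $\max(m,n)+1$. Chen and Đoković [4] proved statement 1. They also raised the lower bound to $\max(m,n)+2$ for extreme states with $m,n>3$, which gives statement 2 when $\min(m,n)\le4$. They proved statements 3 and 4 for states whose kernel meets the Segre variety transversally. To my knowledge these are the best previous results.

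**New results.** Say that a PPT state $\rho$ *splits* if $\rho=\rho_1+\rho_2$ for PPT states $\rho_1,\rho_2$ with
$$\operatorname{rank}\rho=\operatorname{rank}\rho_1+\operatorname{rank}\rho_2,\qquad \operatorname{rank}\rho^\Gamma=\operatorname{rank}\rho_1^\Gamma+\operatorname{rank}\rho_2^\Gamma .$$
Otherwise call it *unsplit*. Extreme states are unsplit. Every PPT state is a finite sum of unsplit states with both ranks additive.

**Theorem A.** *Let $\rho$ be an unsplit $m\times n$ PPT state. Put $r=\operatorname{rank}\rho$ and $s=\operatorname{rank}\rho^\Gamma$. Then either*
$$r,s\ge m+n-1\qquad\text{or}\qquad r=s=m+n-2 .$$
*In the second case, every PPT state $\sigma$ with $\operatorname{range}\sigma\subset\operatorname{range}\rho$ satisfies $\operatorname{range}\sigma^\Gamma\subset\operatorname{range}\rho^\Gamma$.*

**Corollary B.** *Statements 2, 3 and 4 hold in all dimensions.*

**Corollary C.** *An $m\times n$ PPT state of rank $n+k$ is a rank-additive sum of PPT states, each of local rank at most $k+2$ on $A$. An $m\times n$ PPT state of rank $r$ has Schmidt number at most*
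$$\min\{\lfloor r/2\rfloor+1,\ r-\max(m,n)+2\}.$$

By statement 1, the bound $m+n-2$ is sharp for all $m,n>2$, and the local rank $k+2$ is sharp for all $k\ge1$.

**Method.** We view $\rho$ as a bilinear map $v$ and study its fibres. Section 3 shows that certain families of curves in the fibres force $\rho$ to split. Sections 4 and 5 use this, together with the periods of the 1-form $v(dx,y)$, to show that the general fibre of an unsplit state has dimension at most two. Section 6 compares $\rho$ with $\rho^\Gamma$.

We use standard tools: resolution of singularities, the theorems of Bertini and Ehresmann, purity of the branch locus, Albanese varieties, and semialgebraic curve selection. We also use the following.

**Deligne's theorem** [7, 3.2.13–3.2.14]. *Let $Y$ be a smooth complex projective variety and $D$ a simple normal crossing divisor. Every global holomorphic form with logarithmic poles along $D$ is closed. It vanishes if its cohomology class on $Y\setminus D$ is zero.*

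## 2. Bilinear maps and arcs

Let $\rho$ be an $m\times n$ PPT state. After restricting to its local supports, we have $\dim A=m$ and $\dim B=n$. Put $R=\operatorname{range}\rho$, $S=\operatorname{range}\rho^\Gamma$, and
$$v(x,y)=\rho^{1/2}(x\otimes y)\in R,\qquad w(x,y)=(\rho^\Gamma)^{1/2}(\bar x\otimes y)\in S.$$
Inner products are antilinear in the first variable. By the definition of the partial transpose,
$$\langle v(a,b),v(x,y)\rangle=\langle w(x,b),w(a,y)\rangle. \tag{1}$$
In particular, $|v(x,y)|=|w(x,y)|$.

For subspaces $W\subset A$ and $W'\subset B$, we write $v(W,W')$ for the *span* of the corresponding values. Put $W^\circ=\{y:v(W,y)=0\}$, and define $W'^\circ\subset A$ symmetrically. Call $W$ *closed* if $W=W^{\circ\circ}$. Since the local ranks are full, $v$ is *nondegenerate*: $A^\circ=0$ and $B^\circ=0$.

Let $X\subset R$ be the closure of the image of $v$. It is an irreducible cone spanning $R$. The general fibre of $v$ has dimension
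$$\delta(v)=m+n-\dim X\ge1.$$

**Lemma 1.**

(a) *If $v(x,y)=0$, then $v(x,B)\perp v(A,y)$ and $w(x,B)\perp w(A,y)$.*

(b) *A general vector $x$ of a subspace $W$ satisfies $x^\circ=W^\circ$.*

(c) *There are only finitely many closed subspaces.*

Part (a) is the relation used in [1] and [6].

*Proof.* Part (a) follows from (1), because $w(x,y)=0$ as well.

For (b), choose $x\in W$ maximizing the rank of $v(x,\cdot)$. Let $a\in W$ and $y\in x^\circ$. Then $v(a,y)\in v(x,B)$, since otherwise $v(x+\varepsilon a,\cdot)$ would have larger rank for small $\varepsilon\neq0$. By (a), $v(a,y)=0$.

For (c), let $W$ be closed and let $(x,y)\in W\times W^\circ$ be general. A tangent vector $(a,b)$ to $v^{-1}(0)$ at this point satisfies $v(a,y)+v(x,b)=0$. Both terms vanish by (a), so $(a,b)\in W\times W^\circ$ by (b). Hence $W\times W^\circ$ is an irreducible component of $v^{-1}(0)$. ∎

A *flag* is an increasing family $(A_i)_{i\in\mathbb Z}$ of closed subspaces, equal to $0$ for $i\ll0$ and to $A$ for $i\gg0$. There are countably many flags. Given a flag, put
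$$B_j=A_{-j-1}^\circ,\qquad R_i=v(A_i,B_{-i}).$$
Then $v(A_i,B_j)=0$ for $i+j<0$, and Lemma 1(a) gives
$$R_i\ \perp\ v(A_{i-1},B)+v(A,B_{-i-1}). \tag{2}$$
So the $R_i$ are mutually orthogonal. Also, $R_i\ne0$ exactly when $A_i\neq A_{i-1}$. Let $P_i$ be the orthogonal projection onto $R_i$, and let $X_i\subset R_i$ be the closure of the image of $A_i\times B_{-i}$.

An *arc* is a pair of Laurent series $x(t)=\sum x_it^i$, $y(t)=\sum y_jt^j$ with finite principal parts. It is *adapted* to the flag if $x_i\in A_i$ and $y_j\in B_j$ for all $i,j$. Define an $R$-valued 1-form on $A\times B$ by
$$\omega=v(dx,y).$$

**Lemma 2.** *Suppose $v(x(t),y(t))$ is regular at $t=0$, with value $u$. Then the arc is adapted to some flag, and*
$$u=\sum_i v(x_i,y_{-i}),\qquad v(x_i,y_{-i})=P_iu .$$
*Along the arc, $\omega$ has at most a simple pole, with residue $\sum_i iP_iu$.*

*Proof.* We claim that $v(x_i,y_j)=0$ for $i+j<0$. Otherwise let $\nu<0$ be the least value of $i+j$ with $v(x_i,y_j)\ne0$. For $i<k$ we have $v(x_i,y_{\nu-k})=0$, so $v(x_i,y_{\nu-i})\perp v(x_k,y_{\nu-k})$. The coefficient of $t^\nu$ is then a nonzero orthogonal sum, contradicting regularity.

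Take $A_i=\operatorname{span}(x_k:k\le i)^{\circ\circ}$ up to a sufficiently large index, and $A_i=A$ afterwards. The arc is adapted to this flag. The formulas follow by expansion. ∎

We also need this statement along a divisor. Let $(x,y)$ be a rational map from a smooth variety to $A\times B$. Let $D$ be a smooth irreducible divisor along which $v(x,y)$ has no pole. Away from other polar divisors, choose local coordinates $(t,c)$ with $D=\{t=0\}$, and expand
$$x=\sum_i t^ix_i(c),\qquad y=\sum_j t^jy_j(c). \tag{3}$$
For each flag, the parameters $c$ that give an adapted arc form an analytic set. Countably many such sets cover the chart, so one flag works for every $c$.

Adaptedness says that $\operatorname{ord}_D(\lambda\circ x)>i$ for each functional $\lambda$ annihilating $A_i$, and similarly for $y$. The same flag therefore works in every chart. We fix one and call it *the flag of $D$*. Since
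$$\omega=\sum_{i+j\ge0}t^{i+j}\,v\Big(dx_i+i\,x_i\frac{dt}t,\ y_j\Big),$$
the form $\omega$ is logarithmic along $D$.

**Lemma 3.** *If a holomorphic map $\varphi$ from a complex manifold takes values in a single fibre of $v$, then $\varphi^*d\omega=0$.*

*Proof.* We may assume the manifold is connected. Let $Y$ be the smooth locus of the Zariski closure of the image. Choose a smooth projective compactification of $Y$ with simple normal crossing boundary. As $v$ is constant on $Y$, the form $\omega|_Y$ is logarithmic along the boundary. It is closed by Deligne's theorem. Since $\varphi^{-1}(Y)$ is dense, the lemma follows. ∎

## 3. A splitting criterion

For subspaces $K\subset A$ and $L\subset B$, define
$$\Psi_{K,L}(x,y)=(x+K,\ y+L,\ v(x,y))\in A/K\times B/L\times R .$$

**Proposition 4.** *If $v(K,B)+v(A,L)\ne R$ and $\Psi_{K,L}$ is not generically finite onto its image, then $\rho$ splits.*

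*Proof.* Shrink $(K,L)$ to a minimal pair for which $\Psi=\Psi_{K,L}$ is not generically finite. This pair is not $(0,0)$. Put
$$N=\big(v(K,B)+v(A,L)\big)^\perp\subset R,\qquad M=\big(w(K,B)+w(A,L)\big)^\perp\subset S.$$
Then $0\ne N\ne R$. The projections $P_Nv(x,y)$ and $P_Mw(x,y)$ depend only on $x+K$ and $y+L$. We will prove
$$|P_Nv(a,b)|=|P_Mw(a,b)|\quad\text{for all }a,b. \tag{4}$$

This suffices. A Hermitian operator on $A\otimes B$ is determined by its expectations on product vectors. So (4) says that $\rho_1=\rho^{1/2}P_N\rho^{1/2}$ has partial transpose $(\rho^\Gamma)^{1/2}P_M(\rho^\Gamma)^{1/2}$. The complementary projections give $\rho-\rho_1$ and its partial transpose. Hence $\rho$ splits.

**Step 1: curves in the fibres.** Let $C$ be a closed irreducible curve in a fibre of $\Psi$. Expand $(x,y)$ at a point at infinity $p$ of its smooth projective model, and choose an adapted flag. We have $x_i\in K$ and $y_i\in L$ for $i\ne0$. Put
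$$K_p=K\cap A_{-1},\qquad L_p=L\cap B_{-1}.$$
Then
$$x_i\in K_p,\ \ y_i\in L_p\quad(i<0),\qquad v(K_p,y_0)=0=v(x_0,L_p). \tag{5}$$
By Lemma 1(c), the pairs $(K_p,L_p)$ belong to a fixed finite set.

Put $K'=\sum_pK_p$ and $L'=\sum_pL_p$. The functions $x+K'$ and $y+L'$ have no poles, so they are constant. Thus $C$ lies in a fibre of $\Psi_{K',L'}$.

Call $C$ *full* if $(K',L')=(K,L)$. There are finitely many other possibilities for $(K',L')$, and by minimality they give generically finite maps. So the curves that are not full lie in a proper algebraic subset of $A\times B$. A general point therefore lies on a full curve.

**Step 2: a limiting value in $N$.** Fix $(a,b)$. Among the vectors $u$ for which $(a+K,b+L,u)$ lies in the closure of the image of $\Psi$, choose $u^*$ of least norm. Write $\psi^*=(a+K,b+L,u^*)$.

Choose full curves $C_k$ with $\Psi(C_k)\to\psi^*$, and let $u^{(k)}$ be the value of $v$ on $C_k$. After passing to a subsequence, all the $C_k$ have the same set of pairs $(K_p,L_p)$.

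Let $Q_p$ be the orthogonal projection onto $\big(v(K_p,B)+v(A,L_p)\big)^\perp$. At a corresponding point at infinity of $C_k$, Lemmas 1(a) and 2 together with (5) give
$$v(x_0,y_0)=Q_pu^{(k)}.$$
The point $(x_0,y_0)$ has the same classes modulo $K$ and $L$ as the points of $C_k$. Hence $(a+K,b+L,Q_pu^*)$ also lies in the closure of the image. Minimality of the norm gives $Q_pu^*=u^*$ for every $p$. Since the curves are full, $u^*\in N$. Therefore
$$u^*=P_Nv(a,b).$$

**Step 3: $w$ has finitely many limits over $\psi^*$.** Let $Z=\Psi^{-1}(\psi^*)$. Consider any arc along which $\Psi\to\psi^*$. Its polar coefficients lie in $K$ and $L$. So in the orthogonal sum $u^*=\sum v(x_i,y_{-i})$, the terms with $i\ne0$ are orthogonal to $N$, and hence to $u^*$. They must vanish. Thus
$$(x_0,y_0)\in Z,\qquad v(x_i,y_j)=0\quad\text{if } i+j\le0,\ (i,j)\ne(0,0). \tag{6}$$

We first show that $w(Z)$ is finite. Take an irreducible curve in $Z$ and expand it at a point at infinity. We claim that $v(x_i,y_j)=0$ for all $i<0$ and all $j$.

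If not, choose a counterexample with $i$ least and then $j$ least. In the coefficient of $t^{i+j}$, every other nonzero term has the form $v(x_k,y_l)$ with $l<j$. Such a term is orthogonal to $v(x_i,y_j)$, because $v(x_i,y_l)=0$. So the coefficient is nonzero. As $v$ is constant on the curve, $i+j=0$. This contradicts (6).

The coefficients $y_j$ span all values of $y$ on the curve. So for each fixed point $q$ of the curve, the function $p\mapsto v(x(p),y(q))$ has no poles and is constant. Thus $v(x(p)-x(q),y(q))=0$, and symmetrically $v(x(p),y(p)-y(q))=0$. The same equations hold for $w$, so $w$ is constant on the curve. It is therefore constant on each irreducible component of $Z$, and $w(Z)$ is finite.

Now let $w^*$ be a limit of $w$ along a sequence on which $\Psi\to\psi^*$. Apply curve selection to the semialgebraic image of $(\Psi,w)$, and lift the resulting path semialgebraically to $A\times B$. After reparametrization this gives an arc along which $(\Psi,w)\to(\psi^*,w^*)$ as real $t\downarrow0$. By (6), $w^*=w(x_0,y_0)\in w(Z)$.

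**Step 4: conclusion.** Each set $w(C_k)$ is connected and lies on the sphere of radius $|u^{(k)}|$. By Step 3, these sets accumulate only on a finite set. After passing to a subsequence, they converge uniformly to one point $w^*$, and $|w^*|=|u^*|$.

At a point at infinity $p$ of $C_k$, the average of $w$ over $|t|=\varepsilon$ is
$$\sum_{i\ge0}\varepsilon^{2i}w(x_i,y_i).$$
So $w(x_0,y_0)$ lies in the closed convex hull of $w(C_k)$, and it tends to $w^*$ as $k\to\infty$. By (5) and Lemma 1(a), it is orthogonal to $w(K_p,B)+w(A,L_p)$. Since the curves are full, $w^*\in M$. Hence $w^*=P_Mw(a,b)$, which proves (4). ∎

## 4. The boundary of the general fibre

Sections 4 and 5 prove the following.

**Proposition 5.** *If $\rho$ is unsplit and $\delta(v)\ge2$, then $X=R$ and $\delta(v)=2$. In particular, $\operatorname{rank}\rho=m+n-2$.*

Assume these hypotheses. Fix a nonzero functional $\ell$ on $A$ and consider the affine space
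$$V=\{(x,y):\ell(x)=1\}.$$
The map $v:V\to X$ is dominant, and its general fibre has dimension $\delta(v)-1\ge1$.

Choose a sufficiently small smooth dense open set $U\subset X$, and put $V_U=V\cap v^{-1}(U)$. By resolution of singularities and generic smoothness, $V_U\to U$ extends to a smooth projective morphism $\overline V\to U$ whose boundary is a relative simple normal crossing divisor. Write $F_u\subset\overline F_u$ for the fibres.

Each boundary component $D$ has a flag, by Section 2. For $0\ne z\in R$, call $D$ *$z$-good* if $z$ lies in one of its spaces $R_i$, and *$z$-bad* otherwise.

**Lemma 6.** *Let $0\neq z\in R$.*

(a) *The complete curves that lie in fibres of $\overline V\to U$ and avoid all $z$-bad components do not cover a Zariski dense set. In particular, some component is $z$-bad.*

(b) *The bilinear form $\langle z,v(x,y)\rangle$ has rank at least two.*

*Proof.* Let $K$ and $L$ be the left and right kernels of this nonzero form. Then $z\perp v(K,B)+v(A,L)$. By Proposition 4, $\Psi_{K,L}$ is generically finite. Put
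$$\tau=(x+K)\otimes(y+L).$$
The image of $(\tau,v)$ has dimension at least $m+n-1$. This map is invariant under $(x,y)\mapsto(cx,c^{-1}y)$, so it is generically finite on $V$.

Suppose $z\in R_i$ for the flag of $D$. By (2), $A_{i-1}\subset K$ and $B_{-i-1}\subset L$. The two factors of $\tau$ then have orders at least $i$ and $-i$ along $D$. So $\tau$ is regular outside the $z$-bad components. Hence $(\tau,v)$ is constant on each curve described in (a), which proves (a).

If the form had rank one, $\tau$ would be a function of $v$. Then $v$ would be generically finite on $V$, a contradiction. ∎

**Lemma 7.** *We have $X=R$, and $R=\bigoplus_iR_i$ for every boundary component. The general fibre $F_u$ is irreducible.*

*Proof.* A boundary component $D$ dominates $X$, so Lemma 2 gives $X\subset\sum_iX_i$. Conversely, limits of $v$ along adapted Laurent polynomials give $\sum_iX_i\subset X$. Since $X$ spans $R$,
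$$R=\bigoplus_iR_i,\qquad X=\prod_iX_i. \tag{7}$$

Let $P,P'$ be any two of the projections $P_i$, possibly from different boundary components. For a smooth point $u\in X$, let $T_u$ be the tangent space. By (7), every $T_u$ is invariant under $P$ and $P'$.

If $u,u'$ are smooth points, so is $Pu+(1-P)u'$. Its tangent space is $PT_u\oplus(1-P)T_{u'}$. It follows that
$$PP'(1-P)T_{u'}\subset PT_u\subset T_u.$$
The spaces $T_{u'}$ span $R$. Hence $PP'(1-P)$ maps $R$ into $T=\bigcap_uT_u$.

Both $T$ and $T^\perp$ are invariant under all the projections. On $T^\perp$ we therefore have $PP'=PP'P$. Taking adjoints shows that $P$ and $P'$ commute there. If $X\ne R$, then $T^\perp\neq0$, and it contains a common eigenvector $z$ of all the projections. Every boundary component is then $z$-good, contrary to Lemma 6(a). So $X=R$.

Let $\mathbb K$ be the algebraic closure of $\mathbb C(R)$ in $\mathbb C(V)\subset\mathbb C(A\times B)$. It remains to show that $\mathbb K=\mathbb C(R)$.

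Fix $D$. For large $e$, the space $\mathcal A=\prod_{|i|\le e}(A_i\times B_{-i})$ parametrizes adapted Laurent polynomials, and evaluation $\mathcal A\times\mathbb C^*\to A\times B$ is dominant. This embeds $\mathbb K$ in $\mathbb C(\mathcal A)(t)$. At $t=0$, the map $v$ becomes the product of the dominant maps
$$A_i\times B_{-i}\to R_i .$$
So the $t$-adic valuation is trivial on $\mathbb C(R)$, and hence on $\mathbb K$. Setting $t=0$ embeds $\mathbb K$ in $\mathbb C(\mathcal A)$ over $\mathbb C(R)$.

Over a dense open subset of $R_i$, each displayed map factors as a map with irreducible general fibre followed by a finite étale cover. Hence $\mathbb K$ lies in the function field of the product of these covers. Every irreducible hypersurface over which $\mathbb K$ ramifies therefore has the form $H_i\times\prod_{k\ne i}R_k$ for some $i$.

If $\mathbb K\ne\mathbb C(R)$, such a hypersurface exists, by purity of the branch locus and simple connectedness of $R$. Let $z$ be a normal vector to it at a smooth point. The preceding paragraph applies to every $D$, so every $D$ is $z$-good. This again contradicts Lemma 6(a). ∎

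Shrink $U$ so that it is the complement of a hypersurface in $R$, all fibres are connected, and $V_U\to U$ has a section after a finite étale base change.

## 5. Periods

Suppose, for a contradiction, that $\delta(v)\ge3$. Then $\dim F_u\ge2$.

**Lemma 8.** *For every $z\ne0$ and $u\in U$, the group $H_1(\overline F_u,\mathbb Q)$ is spanned by loops in the $z$-bad components.*

*Proof.* By local topological triviality of the family and its boundary, the assertion does not depend on $u$. Suppose it fails.

Divide the Albanese variety of $\overline F_u$ by the images of the Albanese varieties of its $z$-bad boundary divisors. The quotient $J$ is a nonzero abelian variety. The induced map $\alpha:\overline F_u\to J$ is nonconstant, and it sends those divisors to a finite set $\Sigma$.

Embed $J$ in projective space. For a general $p\in\overline F_u$, choose a hyperplane through $\alpha(p)$ that misses $\Sigma$. Its preimage has dimension at least $\dim F_u-1\ge1$ at $p$. So it contains a complete curve through $p$ that avoids all $z$-bad components. This holds for every $u$, contradicting Lemma 6(a). ∎

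Fix $u_0\in U$. Transport a class $\gamma\in H_1(F_{u_0},\mathbb Q)$ to nearby fibres, and define
$$f_\gamma(u)=\int_{\gamma_u}\omega\in R.$$
For $q\in R$, let $\tilde q$ be a smooth section of the logarithmic tangent bundle of $\overline V$ that lifts the constant vector field $q$. Cartan's formula gives
$$\partial_qf_\gamma(u)=\int_{\gamma_u}\iota_{\tilde q}\,d\omega. \tag{8}$$
This is complex linear in $q$, so $f_\gamma$ is holomorphic. Scaling $y$ shows that $f_\gamma(cu)=cf_\gamma(u)$ for $c$ near $1$.

**Lemma 9.** *Every $f_\gamma$ is linear in $u$.*

*Proof.* If $\gamma$ is a small circle around a boundary component, then $f_\gamma$ is linear by the residue formula in Lemma 2.

Next, take a loop in $D\cap\overline F_u$ that avoids the other boundary components. Push it off $D$ along a nowhere vanishing normal field, and let $\gamma$ be the resulting class. Its transports to nearby fibres have the same form. For the flag of $D$, we claim that
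$$P_i\,\partial_qf_\gamma=0\quad\text{whenever }P_iq=0. \tag{9}$$

Let the push-off distance tend to zero in (8). The tangent vectors of the loop converge uniformly in the logarithmic tangent bundle to vectors annihilated by $dv$. The form $d\omega$ is continuous on that bundle. So it suffices to show that, at points of $D$ outside the other components, $P_i\,d\omega$ vanishes on pairs of logarithmic tangent vectors annihilated by $P_i\,dv$.

In the coordinates (3), the value of $P_i\,d\omega$ along $D$ is
$$-\,v\Big(\big(dx_i+i\,x_i\tfrac{dt}t\big)\wedge\big(dy_{-i}-i\,y_{-i}\tfrac{dt}t\big)\Big).$$
This expression equals $\varphi_i^*d\omega$, where
$$\varphi_i(t,c)=\big(t^ix_i(c),\ t^{-i}y_{-i}(c)\big),\qquad t\in\mathbb C^*.$$
The map $v\circ\varphi_i=P_i\circ v|_D$ is a submersion to $R_i$, because $D\to U$ is smooth. Each of its level sets is mapped by $\varphi_i$ into one fibre of $v$. By Lemma 3, $\varphi_i^*d\omega$ vanishes on these level sets. This proves (9).

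Let $I$ be the ideal of constant-coefficient holomorphic differential operators that annihilate every $f_\gamma$. Regard it as an ideal of polynomials on the dual space $R^*$. Fix $z\ne0$.

If $D$ is $z$-bad, the vectors $q_i=(1-P_i)z$ satisfy $P_iq_i=0$ and $\langle z,q_i\rangle\ne0$. By (9), the operator
$$\prod_{i:\,R_i\ne0}\partial_{q_i}$$
annihilates the periods of all loops pushed off $D$.

The kernel of $H_1(F_u,\mathbb Q)\to H_1(\overline F_u,\mathbb Q)$ is spanned by small boundary circles. By Lemma 8, these circles and the loops pushed off $z$-bad components span $H_1(F_u,\mathbb Q)$. Multiply the displayed operators over all $z$-bad $D$, and multiply by $\partial_z^2$. The result belongs to $I$ and does not vanish at $\langle z,\cdot\rangle\in R^*$.

Thus $I$ has no zeros outside the origin. By the Nullstellensatz, it contains all derivatives of sufficiently high order. Each $f_\gamma$ is therefore a polynomial. Being homogeneous of degree one, it is linear. ∎

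**Proof of Proposition 5.** We show that linear periods are impossible.

Write $f_\gamma(u)=\Pi(\gamma)u$. Linear functions are unchanged by analytic continuation, so the class $\Pi\in H^1(F_{u_0},\mathbb C)\otimes\operatorname{End}R$ is invariant under monodromy. The section over a finite étale cover makes $H^2(U,\mathbb C)\to H^2(V_U,\mathbb C)$ injective. By the Leray spectral sequence, $\Pi$ extends to a class on $V_U$.

The set $V_U$ is the complement of a hypersurface in the affine space $V$. Let $g_k$ be irreducible equations for its components. The forms $d\log g_k$ span $H^1(V_U,\mathbb C)$. So there are $\Pi_k\in\operatorname{End}R$ such that
$$\eta=\omega-\sum_k(\Pi_kv)\,d\log g_k$$
has zero periods on the fibres.

The form $\eta$ is logarithmic on $\overline V$. By Deligne's theorem it vanishes on the fibres, so it is a section of $v^*\Omega^1_U\otimes R$. The fibres are complete and connected. Hence $\eta=v^*\xi$ for a regular $R$-valued 1-form $\xi$ on $U$.

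We now determine the poles of $\xi$. Let $h=0$ be a reduced irreducible component of $R\setminus U$. Take a general point $u_1$ on it and any $q$ with $dh_{u_1}(q)\ne0$. After a substitution $\lambda=t^e$, the punctured germ of the line $u_1+\lambda q$ lifts to an arc in $V_U$. By Lemma 2, the restriction of $\xi$ to the line has at most a simple pole, with residue
$$\frac1e\Big(\sum_i iP_i-\sum_k\operatorname{ord}_t(g_k)\,\Pi_k\Big)u_1. \tag{10}$$
So $\xi$ has at most a simple pole along $h=0$.

The operators occurring in (10) belong to a fixed countable set. The residue is continuous in $q$, so it is independent of $q$. It is then a rational function of $u_1$. By countability, it equals $\Theta_hu_1$ for a single operator $\Theta_h$. Thus $\xi-(\Theta_hu)\,d\log h$ has no pole along $h=0$.

Subtracting these terms for all $h$ leaves a polynomial form $\xi_0$ on $R$. Each $h\circ v$ is a constant times a product of powers of the $g_k$. We obtain an identity on $V$,
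$$\omega=v^*\xi_0+\sum_k(\Xi_kv)\,d\log g_k,\qquad \Xi_k\in\operatorname{End}R. \tag{11}$$

Since $\omega$ is polynomial, $g_k$ divides $\Xi_kv$. If $\Xi_k\ne0$, then $g_k$ divides $\langle z,v(x,y)\rangle$ on $V$ for some $z\ne0$. By Lemma 6(b), this bilinear form has rank at least two. It is therefore irreducible, and so is its dehomogenization on $V$. Hence $g_k$ is a scalar multiple of $\langle z,v\rangle$, and it is constant on the fibres.

By (11), $\omega$ now vanishes on the fibres. A tangent vector $(\dot x,\dot y)$ to a fibre thus satisfies $v(\dot x,y)=0$, and hence also $v(x,\dot y)=0$. At a general point, Lemma 1(b) forces $\dot x=\dot y=0$. This contradicts $\dim F_u\ge2$.

So $\delta(v)=2$, and $X=R$ by Lemma 7. ∎

## 6. Comparison with the partial transpose

Regard $w$ as a bilinear map on $\bar A\times B$. It is the map attached to $\rho^\Gamma$.

**Proposition 10.** *For every PPT state, $\delta(v)=1$ if and only if $\delta(w)=1$.*

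*Proof.* Put $d=m+n-2$. Let $e(v)$ be the number of points of $\mathbb PA\times\mathbb PB$ at which $v$ is nonzero and is annihilated by $d$ general linear functionals. Then $e(v)>0$ exactly when $\dim X=m+n-1$.

We prove $e(v)=e(w)$ by induction on $m+n$, for all pairs of maps satisfying (1). If $v$ is degenerate, so is $w$, and both numbers are zero. If $v$ is nondegenerate and $\min(m,n)=1$, both are one.

Assume now that $v$ is nondegenerate and $m,n\ge2$. Each closed subspace $0\ne W\ne A$ gives induced maps
$$v_W:W\times(B/W^\circ)\to R,\qquad v^W:(A/W)\times W^\circ\to R.$$
We claim that, for general hyperplanes $A'\subset A$ and $B'\subset B$,
$$e(v)=e(v|_{A'\times B})+e(v|_{A\times B'})-\sum_W e(v_W)\,e(v^W). \tag{12}$$
The maps $v$ and $w$ have the same closed subspaces. The hyperplanes can be chosen general for both, and the corresponding smaller maps again satisfy (1). So (12), applied to $v$ and to $w$, completes the induction.

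To prove (12), let $\Lambda\subset R$ be the common kernel of $d-1$ general functionals. By Bertini,
$$C=\{([x],[y]):0\ne v(x,y)\in\Lambda\}$$
is a smooth curve, possibly empty or disconnected. On its smooth completion $\overline C$, the pullbacks of $\mathcal O(1,0)$ and $\mathcal O(0,1)$ have degrees $e(v|_{A'\times B})$ and $e(v|_{A\times B'})$.

At $p\in\overline C\setminus C$, choose power series representatives $x(t),y(t)$ with $x_0,y_0\ne0$. Let $\nu_p\ge1$ be the order of $v(x(t),y(t))$. One more general functional gives a section of $\mathcal O(1,1)$ with $e(v)$ simple zeros on $C$ and a zero of order $\nu_p$ at each $p$. So it remains to prove
$$\sum_p\nu_p=\sum_We(v_W)\,e(v^W). \tag{13}$$

For each $W$, blow up $\mathbb PW\times\mathbb PW^\circ$ in $\mathbb PA\times\mathbb PB$. A point of the exceptional divisor $E_W$ is represented by $x\in W$, $y\in W^\circ$ and a normal direction $(\dot x,\dot y)\in A/W\oplus B/W^\circ$. After division by a local equation of $E_W$, the map $v$ takes the value
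$$v(x,\dot y)+v(\dot x,y) \tag{14}$$
there. The two terms lie in fixed orthogonal subspaces. So the induced rational map on $E_W$ is birationally the ruled join of the projectivizations of $v_W$ and $v^W$.

Under such a join, both the degrees of the images and the degrees of the maps multiply. Hence exactly $e(v_W)e(v^W)$ points of $E_W$ have (14) in $\Lambda\setminus\{0\}$. This includes the case where either factor is zero. By Bertini, each such point gives one branch of $C$ transverse to $E_W$, so it has $\nu_p=1$. At these points $x$ is general in $W$, so $W=x^{\circ\circ}$. Thus different $W$ give different branches.

Finally, we show that every $p$ arises in this way. Put $\nu=\nu_p$ and apply Lemma 2 to the arc $(x(t),t^{-\nu}y(t))$. Its value $u$ is a nonzero point of $\Lambda\cap\sum_iX_i$. If the flag has $k$ jumps, then
$$\dim\sum_iX_i\le m+n-k,$$
because each nonzero $X_i$ comes from a bilinear map on $(A_i/A_{i-1})\times(B_{-i}/B_{-i-1})$.

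Only finitely many cones $\sum_iX_i$ occur. A general $\Lambda$ meets a fixed cone of dimension at most $m+n-3$ only in zero. Hence $k\le2$. A single jump is impossible: $x_0\ne0$ would place it at an index at most $0$, forcing $B_{-1}=0$, whereas $t^{-\nu}y(t)$ has a pole.

So $k=2$. By the same dimension argument, both components of $u$ are nonzero. This forces the jumps to be at $0$ and $\nu$. If $W$ is the middle subspace of the flag, then
$$x(t)\in W+O(t^\nu),\qquad y(t)\in W^\circ+O(t^\nu),\qquad u=v(x_0,y_\nu)+v(x_\nu,y_0).$$
The branch therefore passes through one of the points of $E_W$ counted above. This proves (13). ∎

## 7. Proofs of the main results

**Proof of Theorem A.** Both $\rho$ and $\rho^\Gamma$ are unsplit. If $\delta(v)=1$, then $\delta(w)=1$ by Proposition 10. Both images then have dimension $m+n-1$, so $r,s\ge m+n-1$. Otherwise both $\delta(v)$ and $\delta(w)$ are at least two, and Proposition 5 gives $r=s=m+n-2$.

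Assume the second case, and let $\sigma$ be PPT with range in $R$. Write
$$\rho+\sigma=\sum_j\sigma_j$$
with each $\sigma_j$ unsplit and both ranks additive. Let $\sigma_j$ have rank $r_j$ and local ranks $m_j,n_j$. Let $K$ and $L$ be the orthogonal complements of its local supports, and define $N$ as in Section 3.

The space $N$ contains $\rho^{-1/2}\operatorname{range}\sigma_j$, where the inverse is taken on $R$. So $\dim N\ge r_j>0$. By Proposition 4, $\Psi_{K,L}$ is generically finite. Since $P_Nv(x,y)$ is determined by $x+K$ and $y+L$, comparing dimensions gives
$$m+n\le m_j+n_j+(r-r_j).$$
Thus $r_j\le m_j+n_j-2$. The first part of the theorem, applied to $\sigma_j$, gives $\operatorname{rank}\sigma_j^\Gamma=r_j$. Consequently
$$\operatorname{rank}(\rho^\Gamma+\sigma^\Gamma)=\sum_jr_j=r=\operatorname{rank}\rho^\Gamma .$$
Hence $\operatorname{range}\sigma^\Gamma\subset\operatorname{range}\rho^\Gamma$. ∎

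**Proof of Corollary B.** Extreme states are unsplit, so statements 2 and 3 follow at once. Let $\rho$ be extreme of rank $m+n-2$, and let $\sigma$ be PPT with $\operatorname{range}\sigma\subset\operatorname{range}\rho$. By Theorem A, $\rho-\varepsilon\sigma$ is PPT for small $\varepsilon>0$. Extremality makes $\sigma$ proportional to $\rho$, which proves statement 4. ∎

**Proof of Corollary C.** Decompose the state into unsplit states of ranks $r_j$ and local ranks $m_j,n_j$, with $\sum r_j=r$. Lemma 1(b) gives $r_j\ge n_j$, and clearly $\sum n_j\ge n$. So $r_j-n_j\le r-n$ for every $j$. By Theorem A,
$$m_j\le r_j-n_j+2\le r-n+2 .$$
Symmetrically, $n_j\le r-m+2$. Also $2\min(m_j,n_j)\le r_j+2\le r+2$. The Schmidt number is at most $\max_j\min(m_j,n_j)$, which gives the stated bound. ∎
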